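\documentclass[prl,aps,amsfonts,amssymb,preprint]{revtex4}

\usepackage{amsmath}

\def\norm#1{\|#1\|}
\def\eps{\varepsilon}

\begin{document}

\title{The cubic Casimir controls enstrophy dissipation in decaying two-dimensional turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The instantaneous enstrophy dissipation of unforced two-dimensional Navier--Stokes flow is bounded in terms of a single Casimir. Apart from an initial transient, it cannot exceed a universal multiple of the mean cubed modulus of the initial vorticity, whatever the time, the viscosity and the size of the domain. This removes the vorticity supremum from Tran's bound. The new bound is shown to be optimal. Flows are constructed whose dissipation starts out negligible and, arbitrarily many turnover times later, reaches a fixed fraction of the cubic Casimir. No lower moment of the vorticity can take its place.

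\end{abstract}

\maketitle

Batchelor's theory$^1$ of decaying two-dimensional (2D) turbulence describes the small scales by two parameters, the viscosity $\nu$ and the enstrophy dissipation $\chi=\nu\langle|\nabla\xi|^2\rangle$. Here $\xi$ is the vorticity and $\langle\cdot\rangle$ is the spatial average. The enstrophy range is supposed to end near the wavenumber
\begin{equation}
\label{knu}
k_\nu=\chi^{1/6}\nu^{-1/2},
\end{equation}
but the theory does not supply the value of $\chi$. Tran$^2$ proved that $\chi\le\norm\xi_\infty\langle\xi^2\rangle$ whenever $\chi$ is not decreasing. In terms of the initial vorticity $\xi_0$, this gives
\begin{equation}
\label{tran}
\chi(t)\le\max\{\chi(0),\ \norm{\xi_0}_\infty\langle\xi_0^2\rangle\}.
\end{equation}

Later work has been concerned mostly with the inviscid limit. Assuming power-law spectra, Tran and Dritschel$^3$ argued that the peak of $\chi$ vanishes logarithmically with the Reynolds number, and simulations$^4$ support such a decay. Rigorously, the time integral of $\chi$ over a fixed interval vanishes for fixed data of finite enstrophy,$^{5,6}$ with rates under further assumptions.$^{7-9}$ Lower bounds and numerical maximizers for this integral are also known.$^{10-12}$ Estimates of the peak palinstrophy in terms of its initial value and the energy$^{13}$ do not bound $\chi$ uniformly in $\nu$. Thus (\ref{tran}) appears to have remained the best bound that holds at every instant and for every viscosity. It is, however, ruled by the largest value of the vorticity, however little fluid carries that value.

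This letter determines which moment of the vorticity really controls $\chi$. The first result is that every smooth solution on a periodic square satisfies
\begin{equation}
\label{main}
\chi(t)^{1/2}\le\min\left\{\chi(0),\ \frac{C\langle\xi_0^2\rangle}{t}\right\}^{1/2}+C\langle|\xi_0|^3\rangle^{1/2},
\end{equation}
where $C$ is independent of the data, of $t$, of $\nu$ and of the domain size. Since $\langle|\xi_0|^3\rangle\le\norm{\xi_0}_\infty\langle\xi_0^2\rangle$, and the ratio can be arbitrarily small, this improves (\ref{tran}) up to the numerical constant. The second result is that (\ref{main}) is optimal. There are a constant $c>0$ and a sequence of smooth solutions on the unit periodic square, with $\nu\to0$, such that
\begin{equation}
\label{sharp}
\chi(0)\to0,\qquad\langle|\xi_0|^p\rangle\to0\ \ (1\le p<3),\qquad\chi(1)\ge c\langle|\xi_0|^3\rangle\to\infty.
\end{equation}
Hence the exponent 3 cannot be lowered. Nor can the cubic term be multiplied by any factor, even a logarithmic one, that tends to zero with the Reynolds number or with the number of elapsed turnover times.

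The governing equation, on a periodic square of side $L$, is
\begin{equation}
\label{NS}
\partial_t\xi+J(\psi,\xi)=\nu\Delta\xi,\qquad\xi=\Delta\psi,
\end{equation}
where $J(\psi,\xi)=u\cdot\nabla\xi$, $u=\nabla^\perp\psi$ and $(a,b)^\perp=(-b,a)$. Norms are averaged, $\norm\theta_p=\langle|\theta|^p\rangle^{1/p}$. The decay of the Casimirs does not depend on the relation between $u$ and $\xi$. For any solution of
\begin{equation}
\label{linear}
\partial_t\theta+u\cdot\nabla\theta=\nu\Delta\theta,
\end{equation}
all the norms $\norm\theta_p$, $1\le p\le\infty$, are nonincreasing. The proof of (\ref{main}) applies this fact separately to the weak and the strong parts of the vorticity, with a threshold that depends on the wavenumber. The splitting is that of Marcinkiewicz interpolation. The commutator estimate below is familiar from work on the enstrophy flux$^{5,14}$ and on smoothing in advection--diffusion equations.$^{15}$

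Let $g$ be a radial function whose Fourier transform is real, smooth and supported in $1/2\le|\kappa|\le2$, with $\int_0^\infty\hat g(1/k)^2k\,dk=1$. Let $P_k$ be convolution with $g_k(y)=k^2g(ky)$. By Parseval's identity,
\begin{equation}
\label{LP}
\chi=\int_0^\infty\norm{P_k\xi}_2^2\,\nu k\,dk,\qquad\int_0^\infty\norm{P_k\theta}_2^2\,\frac{dk}{k}\le C\norm\theta_2^2.
\end{equation}
Fix $k$ and put $\lambda=\nu k^2$. Write $\xi_0=\xi_0^<+\xi_0^>$, where $\xi_0^<$ equals $\xi_0$ on $\{|\xi_0|\le\lambda\}$ and vanishes elsewhere. Define
\begin{equation}
\label{Q}
Q(\lambda)=\lambda^{-2}\norm{\xi_0^<}_4^4+\norm{\xi_0^>}_2^2=\left\langle\min(\xi_0^4/\lambda^2,\ \xi_0^2)\right\rangle,\qquad\int_0^\infty Q\,d\lambda=2\langle|\xi_0|^3\rangle.
\end{equation}
Evolve both parts by (\ref{linear}), with the true velocity $u$. Then $\xi=\xi^<+\xi^>$ and $u=u^<+u^>$, where $u^<$ and $u^>$ are induced by the mean-free parts of $\xi^<$ and $\xi^>$. The strong part needs no further work, since $\norm{P_k\xi^>}_2\le CQ^{1/2}$. The weak part satisfies
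\begin{equation}
(\partial_t+u\cdot\nabla-\nu\Delta)P_k\xi^<=\int\nabla g_k(y)\cdot[u(x)-u(x-y)]\,\xi^<(x-y)\,dy.
\end{equation}
The integral $\int|y||\nabla g_k|\,dy$ is independent of $k$. By the H\"older and Calder\'on--Zygmund inequalities, the $L^2$ norm of the right-hand side is therefore at most
\[
C\left(\norm{\nabla u^<}_4\norm{\xi^<}_4+\norm{\nabla u^>}_2\norm{\xi^<}_\infty\right)\le C\left(\norm{\xi_0^<}_4^2+\lambda\norm{\xi_0^>}_2\right)\le C\lambda Q^{1/2}.
\]
The constants do not depend on $L$, by scaling. Viscosity damps $\norm{P_k\xi^<}_2$ at a rate of at least $\lambda/4$, and advection does not change it. Integrating in time and adding the two parts gives
\begin{equation}
\label{band}
\norm{P_k\xi(t)}_2\le e^{-\nu k^2t/4}\norm{P_k\xi_0}_2+C\,Q(\nu k^2)^{1/2}.
\end{equation}
Now take the norm of (\ref{band}) in $L^2(\nu k\,dk)$. By (\ref{LP}), the square of the first term on the right integrates to at most $\chi(0)$, and also to at most $C\langle\xi_0^2\rangle/t$. By (\ref{Q}), the square of the second integrates to $C\langle|\xi_0|^3\rangle$. This proves (\ref{main}).

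The comparison with the classical theory is now direct. Once $t\ge1/\norm{\xi_0}_3$, Eqs. (\ref{knu}) and (\ref{main}) give
\begin{equation}
\chi\le C\norm{\xi_0}_3^3,\qquad k_\nu\le C\left(\norm{\xi_0}_3/\nu\right)^{1/2}.
\end{equation}
There is no need to assume, as in Ref. 2, that the supremum of the vorticity is comparable to its root-mean-square value. For homogeneous Gaussian data of variance $s^2$, the expected value of $\langle|\xi_0|^3\rangle$ is $(8/\pi)^{1/2}s^3$ for every $L$, whereas the supremum typically diverges with $L$.

Equation (\ref{band}) also gives an instantaneous form of the known vanishing of the dissipation. It extends by approximation to any fixed $\xi_0\in L^3$. As $\nu\to0$, the solutions are then precompact$^8$ in $C([0,t_2];L^2)$. So, for each fixed $\lambda$, the norm $\norm{P_k\xi}_2$ at $k=(\lambda/\nu)^{1/2}$ tends to zero uniformly on $[0,t_2]$. Dominated convergence in $\lambda$ shows that $\chi\to0$ uniformly on every interval $0<t_1\le t\le t_2$.

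The rest of this letter proves (\ref{sharp}). The idea is to stir a short wave of vorticity with an Euler flow. The wave must stay well below the dissipation wavenumber for a long time and then be compressed to it suddenly. Read backwards in time, this calls for a flow of bounded cubic Casimir that stretches a fixed disc by a factor $K(t)$ with $\int K^{-2}dt$ bounded.

The wave is treated by geometric optics.$^{16}$ Let $\Omega=\Delta\Psi$ be a smooth Euler solution on $[0,T]$. Let $\phi$ and $a$ be smooth, with
\begin{equation}
\label{wave}
\partial_t\phi+J(\Psi,\phi)=0,\qquad\partial_ta+J(\Psi,a)=-|\nabla\phi|^2a.
\end{equation}
The phase $\phi$ need only be defined near the support of $a$, where $\nabla\phi\ne0$ is assumed. For large $N$ set $\nu=N^{-2}$ and $\psi_N=-N^{-2}a|\nabla\phi|^{-2}\cos N\phi$, so that $\Delta\psi_N=a\cos N\phi+O(N^{-1})$. Let $\xi$ solve (\ref{NS}) with $\xi_0=\Omega(0)+\Delta\psi_N(0)$. Then, as $N\to\infty$,
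\begin{equation}
\label{wkb}
\chi(0)\to\tfrac12\langle a^2|\nabla\phi|^2\rangle\big|_{t=0},\qquad\liminf\chi(T)\ge\frac{\langle a^2\rangle^2}{2\langle a^2|\nabla\phi|^{-2}\rangle}\bigg|_{t=T}.
\end{equation}
The first statement is immediate. For the second, insert $\Psi+\psi_N$ into (\ref{NS}). The terms of order one cancel by (\ref{wave}) and because $J(\phi,\phi)=0$. Each term of order $N^{-1}$, including those in $J(\psi_N,\Delta\psi_N)$, is a smooth function times a sine or cosine of $N\phi$ or $2N\phi$. One integration by parts shows that the residual is $O(N^{-2})$ in $H^{-1}$. The approximate velocity has a gradient bounded uniformly in $N$, so the energy estimate gives $\norm{\nabla(\psi-\Psi-\psi_N)}_2=O(N^{-2})$ on $[0,T]$. It follows that $\langle\xi\Delta\psi_N\rangle\to\langle a^2\rangle/2$. Since $|\langle\xi\Delta\psi_N\rangle|\le\chi^{1/2}N\norm{\nabla\psi_N}_2$, this proves (\ref{wkb}).

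The Euler flow will consist of concentrated vortices, and two facts are needed to keep them apart. Both concern a smooth, compactly supported vortex $\omega\ge0$ of circulation $\Gamma$ in the plane. It moves with velocity $B*\omega+U$, where $B(x)=x^\perp/(2\pi|x|^2)$ and $U$ is an external divergence-free field. Negative vortices obey the same estimates.

The first fact is the localization theorem of Marchioro and Pulvirenti,$^{17}$ in the form of Theorem 2.2 of Ref. 18. Suppose that $\Gamma=1$, that $U$ and $\nabla U$ are bounded, and that initially $\omega\le C\rho^{-2}$ is supported in a disc of radius $\rho\le\rho_0$. Then the support has diameter at most $2\rho^{1/3}$ for $t\le\zeta\log(1/\rho)$. The positive constants $\rho_0$ and $\zeta$ depend only on $C$ and on the bounds for $U$ and $\nabla U$.

The second fact does not involve the concentration. Let $\beta=\kappa(t)\cdot x+\gamma(t)$ satisfy $\beta\le0$ on the initial support, and $(\partial_t+U\cdot\nabla)\beta\le0$ on the support for $0\le t\le t_1$. Then
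\begin{equation}
\label{conf}
\beta\le C(\Gamma\Pi)^{1/2}\ \hbox{on the support at time }t_1,\qquad\Pi=\int_0^{t_1}|\kappa|^2dt.
\end{equation}
This is a variant of the one-sided confinement of Ref. 19, and it can be proved by De Giorgi iteration. Put
\[
b=C_0(\Gamma\Pi)^{1/2},\qquad r=\beta-\frac{6\Gamma}{b}\int_0^t|\kappa|^2dt',\qquad r_l=b(1-2^{-l}).
\]
Let $\mu_l$ be the largest circulation in $\{r>r_l\}$ during $[0,t_1]$. The claim is that $\mu_l\le4^{1-l}\Gamma$, which is trivial for $l=0,1$. Assume it up to $l$. Let $\varphi(r)$ increase from $0$ at $r_{l+1}$ to $1$ at $r_{l+2}$, with $|\varphi''|\le C4^lb^{-2}$. Then
\[
\frac{d}{dt}\int\varphi(r)\omega\,dx\le\int\varphi'(r)\left[\kappa\cdot(B*\omega)-6\Gamma|\kappa|^2/b\right]\omega\,dx.
\]
Note that $|\kappa\cdot B(x-x')|\le|\kappa|^2/(2\pi|r(x)-r(x')|)$. Where $\varphi'\ne0$, the vorticity in $\{r\le r_l\}$ thus contributes to $\kappa\cdot(B*\omega)$ at most
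\[
\frac{|\kappa|^2}{2\pi b}\Big(2\Gamma+\sum_{m<l}2^{m+2}\mu_m\Big)\le\frac{34\Gamma|\kappa|^2}{2\pi b},
\]
which the negative term absorbs. What remains is a double integral over $\{r>r_l\}$. Symmetrized by the oddness of $B$, it is at most $|\kappa|^2\mu_l^2\sup|\varphi''|$. Hence $\mu_{l+2}\le C4^l\Pi\mu_l^2/b^2\le4^{-1-l}\Gamma$ if $C_0$ is large. The claim follows, so $r\le b$ on the support, which gives (\ref{conf}).

The flow can now be described. Let $\eps$ be a small absolute constant, let $I$ be a large integer, and set
\begin{equation}
R_i=\eps^{-8i},\qquad\tau_i=\eps^{-6i},\qquad\Gamma_i=4\pi R_i^2/\tau_i,\qquad T_i=\tau_i/\eps.
\end{equation}
Put $T_{-1}=0$ and $T=T_I$, and take any $L\ge R_{I+1}$. Let the unit vectors $e_i$ alternate between two directions, with $e_i\cdot e_{i+1}=-1/\sqrt2$. For $0\le i\le I$, place two vortices of circulations $\pm\Gamma_i$ at
\begin{equation}
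z_i^\pm(0)=-(\sqrt3+\eps^4)R_ie_i\mp R_ie_i^\perp.
\end{equation}
Each is a copy, of radius $\rho R_i$, of one smooth nonnegative radial bump. The constant $\rho$ will depend only on $\eps$. Let $\omega$ be the resulting Euler solution and $u$ its velocity. For $1\le p\le3$,
\begin{equation}
\label{cost}
\int|\omega|^p\,dx\ \hbox{is comparable to}\ \sum_{i=0}^I\tau_i^{-p}R_i^2=\sum_{i=0}^I\eps^{(6p-16)i},
\end{equation}
with constants depending on $\rho$. The sum is bounded independently of $I$ when $p=3$.

The origin lies just behind the rear stagnation point of every pair. Each pair in turn stretches the fluid there by about $\eps^{-4}$ and then leaves. The later pairs also pull apart the earlier ones, so that their cores stay separated. Stretching at the rear of a dipole has been used to produce gradient growth,$^{20}$ recently with infinitely many distant dipoles.$^{21}$ Nested scales acting on one point appear in Ref. 22, and all-time confinement of receding vortices in Ref. 23. Here all the dipoles must act on the same disc, whose area stays fixed as $I$ grows.

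Let $x^*(t)$ be the trajectory from the origin and $A(t)=\nabla u(x^*,t)$. Let $M(t,s)$ be the propagator of $\dot v=Av$, and set $q=M(t,0)e_0$ and $K=|q|$. Denote the centres of vorticity by $z_i^\pm$, and put $h_i=z_i^+-z_i^-$ and $w_i=(z_i^++z_i^-)/2-x^*$. Because $B$ is odd,
\begin{equation}
\label{centres}
\dot h_i=\bar u_i^+-\bar u_i^-,\qquad\dot w_i=V_i+\tfrac12(\bar u_i^++\bar u_i^-)-u(x^*).
\end{equation}
Here $\bar u_i^\pm$ is the velocity due to the other pairs, averaged over a vortex with its vorticity as weight. The mutually induced velocity $V_i$ is the same for both vortices. It equals $-\Gamma_ih_i^\perp/(2\pi|h_i|^2)$, with a relative error bounded by a constant times the ratio of the vortex diameters to $|h_i|$. The periodic kernel differs from $B$ by a smooth function whose $m$th derivatives are $O(L^{-m-1})$ for $|x|\le L/2$. The resulting correction obeys the bounds used below for a pair of index $I+1$, and it is counted as one.

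Call $[T_{j-1},T_j]$ the $j$th epoch. In this epoch, measure lengths in units of $R_j$ and times in units of $\tau_j$, so that $t_0=\eps^5\le t\le\eps^{-1}$. (For $j=0$, $t_0=0$ and the terms singular at $t=0$ are absent.) Subscripts $\parallel$ and $\perp$ denote components along $e_j$ and $e_j^\perp$, and $S={\rm diag}(1,-1)$ in this basis. The pair $i=j-n$ is said to have age $n$, and its circulation is $4\pi\eps^{10n}$.

Identify the plane with the complex numbers. In its own frame, an ideal pair of age 0 induces the velocity $\overline{F(Z)}$, where $F(Z)=1-4/(1+Z^2)$. Set $f(X)=F(\sqrt3+X)$. On $X\ge0$ this function increases from $0$ to $1$, and $f'(0)=\sigma=\sqrt3/2$. Write
\[
-w_j=(\sqrt3+X,\,Y),\qquad E(t)=\exp\int_{t_0}^tf'(X)\,dt',\qquad\hat t=\min(t,1).
\]
The signs $\lesssim$ and $\asymp$ will involve only absolute constants, and $o(1)$ will refer to $\eps\to0$, uniformly in $j$, $I$ and $L$. The following estimates are to be proved, the index of the pair being omitted:
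\begin{equation}
\label{list}
\begin{array}{ll}
n<0:&|w-w(0)|+|h-h(0)|\lesssim\eps^{8n+1};\\
n=0:&|h+2e_j^\perp|+|Y|\lesssim\eps^3,\quad\eps^4\lesssim X\lesssim\eps^{-1},\\
&E\asymp\min(e^{\sigma t},\eps^{-4}),\quad K\asymp K(T_{j-1})E;\\
n=1:&\min(\eps^2\hat tE,1)\lesssim w_\parallel\lesssim\eps^{-1},\quad|w_\perp|\lesssim\eps^2,\quad|h|\asymp\eps^8\min(E,\eps^{-2});\\
n=2:&\eps^8E\lesssim-w_\parallel\le|w|\lesssim\eps^6E,\quad|h|\asymp\eps^{14}E;\\
n\ge3:&|w|\asymp\eps^{8n-14}K(t)/K(T_{i+2}),\quad|h|\asymp\eps^8|w|;\\
\hbox{all }n:&\hbox{each vortex has diameter }D\lesssim\eps^{10}|h|.
\end{array}
\end{equation}
The proof is by continuity. Suppose that (\ref{list}) holds up to some time with the implicit constants replaced by $\log(1/\eps)$. This assumption is used to bound error terms, which therefore carry fixed powers of $\log(1/\eps)$. Such bounds are written $O^*$, and $\Lambda$ denotes such a power. It suffices to recover (\ref{list}) with absolute constants.

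The assumption implies that
\begin{equation}
\label{old}
\Lambda^{-n}\le|w|/(\eps^{4n-2}E)\le\Lambda^n\qquad(n\ge3).
\end{equation}
It also implies that, from age 2 on, $|w|$ falls by a factor $O^*(\eps^2)$ from each age to the next. The pair of age 1 is much farther from $x^*$ than that of age 3, and its $w_\parallel$ has the opposite sign to that of age 2. Define $d_l=R_l/R_j$ for $l\ge j$, $d_{j-1}=(w_{j-1})_\parallel$, and $d_l=|w_l|$ for $l\le j-2$. Up to logarithms, the pair $l$ is then at distance at least $d_l\gtrsim R_l/R_j$ from the convex hull of $x^*$ and all smaller pairs. On that hull, the $m$th derivatives of its velocity are $O^*(\Gamma_l/d_l^{m+1})$. In particular, the pairs $l>j$ produce a velocity gradient $O^*(\eps^6)$, while
\begin{equation}
\label{sums}
\sum_{l<j}\frac{\Gamma_l}{d_l}=O^*(\eps^8/\hat t),\qquad\sum_{l<j-1}\frac{\Gamma_l}{d_l^2}=O^*(\eps^4),\qquad\sum_{l<j}\frac{\Gamma_l}{d_l^2}=O^*(\delta).
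\end{equation}
Here $\delta=\eps^2+\eps^6/t^2$, whose integral over the epoch is at most $2\eps$.

One linear estimate will be used repeatedly. Suppose that $\dot v=(\alpha S+G)v$, with $\alpha\ge0$ and $\int|G|\,dt=O^*(\eps)$. Gronwall's inequality gives
\begin{equation}
\label{lin}
v(t)={\rm diag}({\cal E},1/{\cal E})\,v(t_0)+O^*(\eps)\,{\cal E}\,|v(t_0)|,\qquad{\cal E}=\exp\int_{t_0}^t\alpha\,dt'.
\end{equation}
Suppose further that $v=h$, that $\alpha\lesssim1$, and that the two components of $h(t_0)$ have comparable sizes. Since $V$ is nearly $\Gamma(h_\perp,-h_\parallel)/(2\pi|h|^2)$, it follows that $|h|\asymp{\cal E}|h(t_0)|$, that $|V|\asymp|V(t_0)|/{\cal E}$, and that $V_\perp$ keeps its sign. The component $V_\parallel$ keeps its sign and order of magnitude for $t\le1$. If it later changes sign, it is only $O^*(\eps)|V|$.

(i) Consider first $n<0$. In the units $R_i$ and $\tau_i$, the right-hand sides of (\ref{centres}) are $O^*(1)$, because the larger pairs enter only through velocity differences. Since $T_{i-1}=\eps^5\tau_i$, the vectors $w_i$ and $h_i$ change by $O^*(\eps^5)R_i$ before the $i$th epoch begins.

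(ii) For $n=0$, Eq. (\ref{centres}) gives $\dot h=O^*(\eps^6)$, so $h=-2e_j^\perp+O^*(\eps^5)$. In the frame of this pair, its velocity field in ${\rm Re}\,Z\ge1$ is thus $\overline F+O^*(\eps^5)$ in $C^1$. As $F$ is real on the real axis, (\ref{sums}) yields
\begin{equation}
\label{XY}
\begin{gathered}
\dot X=f(X)+O^*(\eps^5+\eps^8/t),\qquad\dot Y=-f'(X)Y+O^*(\eps^5+\eps^8/t),\\
A=f'(X)S+O^*(\delta).
\end{gathered}
\end{equation}
By (i), $(X,Y)=(\eps^4,0)+O^*(\eps^5)$ at $t_0$. Hence $Y=O^*(\eps^4)$ and $\dot X=f(X)[1+O^*(\eps+\eps^4/t)]$. Separating variables shows that $X\asymp\eps^4e^{\sigma t}$ until $X=1$, and that $X=(1+o(1))/\eps$ at the end of the epoch. Integrating $d\log f(X)/dt$ gives $E\asymp f(X)/\eps^4\asymp\min(e^{\sigma t},\eps^{-4})$. In particular, $\int E^{-2}dt\lesssim1$.

By induction, $q$ enters the epoch within an angle $o(1)$ of $\pm e_{j-1}$, or equal to $e_0$ if $j=0$. By (\ref{lin}), $K\asymp K(T_{j-1})E$, and $q$ leaves within an angle $o(1)$ of $\pm e_j$. Moreover, across any number of epochs,
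\begin{equation}
\label{M}
\norm{M(t,s)}\lesssim K(t)/K(s)\qquad(s\le t).
\end{equation}
Indeed, $A$ is trace-free, so every solution of $\dot v=Av$ has the form $\alpha_1q+\alpha_2q^\perp/K^2$, with $\alpha_2$ constant and $|\dot\alpha_1|\le2|A||\alpha_2|/K^2$. It remains to see that $\int_s^t|A|K^{-2}dt'\lesssim K(s)^{-2}$. Within one epoch this follows from (\ref{XY}) and $\dot E=f'(X)E$. The later epochs add a geometric series, since $K$ gains a factor of order $\eps^{-4}$ in each.

(iii) For $n=1$, step (ii) in the preceding epoch gives the initial values
\[
w=-\eps^7(e_{j-1}+o(1)),\qquad h=-2\eps^8(e_{j-1}^\perp+o(1)),\qquad V=-\eps^2(e_{j-1}+o(1)).
\]
Thus $w_\parallel$ and $V_\parallel$ start out positive. Put $(\tilde X,\tilde Y)=(X,Y)+w$. Then
\begin{equation}
\label{tilde}
\begin{gathered}
\dot{\tilde X}=f(\tilde X)+V_\parallel+O^*(\eps^4),\qquad\dot{\tilde Y}=-f'(\tilde X)\tilde Y+V_\perp+O^*(\eps^5),\\
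\dot h=[f'(\tilde X)S+O^*(\eps^2)]h.
\end{gathered}
\end{equation}
With $\tilde E=\exp\int_{t_0}^tf'(\tilde X)\,dt'$, Eq. (\ref{lin}) gives $|h|\asymp\eps^8\tilde E$, $|V|\asymp\eps^2/\tilde E$ and $V_\parallel\ge-O^*(\eps^3)$. Subtracting (\ref{XY}) from (\ref{tilde}) gives
\begin{equation}
\label{wpar}
\dot w_\parallel=f(\tilde X)-f(X)+V_\parallel+O^*(\eps^3).
\end{equation}
For $t\le1$ one has $V_\parallel\asymp\eps^2$, so $w_\parallel\asymp\eps^2t$ and $\tilde X(1)\asymp\eps^2$. For $t\ge1$ one has $\dot{\tilde X}\ge f(\tilde X)/2$ and $|\dot{\tilde X}-f(\tilde X)|\lesssim\eps^2$. The logarithms of $\tilde E$ and $f(\tilde X)/\eps^2$ therefore differ by at most a constant times
\[
1+\eps^2\int_{\tilde X(1)}^\infty f'f^{-2}\,dX\lesssim1.
\]
Until $\tilde X=1$, the integral $\int\tilde X\,dt$ is bounded and $f'(\tilde X)=\sigma+O(\tilde X)$. Consequently $\tilde E\asymp\min(e^{\sigma t},\eps^{-2})$, and $\tilde X\asymp\eps^2E\gg X$ from $t=1$ until $\tilde X=1$. After that, (\ref{wpar}) gives $\dot w_\parallel\ge-O^*(\eps^3)$, so $1\lesssim w_\parallel\lesssim\eps^{-1}$. Finally, $\int|V|\,dt\lesssim\eps^2$ gives $|\tilde Y|\lesssim\eps^2$. This proves the estimates for $n=1$.

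At the end of the epoch, $w$ is within an angle $o(1)$ of $e_j$, and $h$ is within an angle $o(1)$ of $\pm e_j$. Since $V_\perp$ has kept its sign, $V$ points nearly along $-(e_{j-1}\cdot e_j^\perp)e_j^\perp$. As $e_{j+1}=e_{j-1}$, both $w$ and $V$ make angles close to $3\pi/4$ with $e_{j+1}$.

(iv) The pair of age 2 therefore starts with $w_\parallel\asymp-|w|$, $V_\parallel\asymp-|V|$, $\eps^8\lesssim|w|\lesssim\eps^7$ and $|h|\asymp\eps^{14}$. It stays within $O^*(\eps^2)$ of $x^*$, so (\ref{centres}) and (\ref{sums}) give
\[
\dot h=[f'(X)S+O^*(\delta)]h,\qquad\dot w=[f'(X)S+O^*(\delta)]w+V.
\]
By (\ref{lin}), $|h|\asymp\eps^{14}E$ and $|V|\asymp\eps^6/E$. Also $V_\parallel\asymp-\eps^6$ for $t\le1$, and $V_\parallel\le O^*(\eps^7)/E$ throughout. Put $W=|w(t_0)|+\eps^6\min(t-t_0,1)$. Duhamel's formula gives first $|w|\lesssim EW$, and then
\[
\frac{w_\parallel}{E}=w_\parallel(t_0)+\int_{t_0}^t\frac{V_\parallel}{E}\,dt'+O^*(\eps)W\asymp-W,\qquad|w_\perp|\lesssim\eps^6+O^*(\eps)EW.
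\]
This proves the estimates for $n=2$. At the end of the epoch $|w|\asymp\eps^2$ and $|h|\asymp\eps^{10}$, and both vectors are within an angle $o(1)$ of $\pm q$.

(v) For $n\ge3$, compare the motion with the exact linearization at $x^*$. Averaging over a vortex is exact for linear fields. By (\ref{centres}), both $v=w_i$ and $v=h_i$ thus satisfy $|\dot v-Av|\le\eta_i|v|$, where
\begin{equation}
\label{eta}
\eta_i=\Lambda\left(\frac{\Gamma_i}{|h_i||w_i|}+\sum_{l\le i}\frac{\Gamma_l}{d_l^2}+|w_i|\sum_{l>i}\frac{\Gamma_l}{d_l^3}\right).
\end{equation}
The three terms account for self-propulsion, for the pair itself and the smaller pairs, and for the curvature of the field of the larger pairs. Integrate over the epoch, using (\ref{list}) and (\ref{old}). The first term gives at most $\Lambda^n\eps^{2n-4}$, and the first sum at most $\Lambda^n\eps^{2n+4}$. In the second sum, the pairs $l\ge j$ give at most $\Lambda^n\eps^{4n-7}$, those of ages 1 and 2 at most $\Lambda^n\eps^{4n-8}$, and the rest at most $\Lambda^n\eps^{2n+6}$. The total is at most $\eps^{n-2}$, so the integral of $\eta_i$ over all times after $s=T_{i+2}$ is at most $2\eps$. In fixed units, (\ref{M}) and Gronwall's inequality now give
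\[
v(t)=M(t,s)v(s)+O(\eps)|v(s)|K(t)/K(s).
\]
By (iv), $v(s)$ is nearly parallel to $q(s)$. Hence (\ref{M}) yields $|v(t)|\asymp|v(s)|K(t)/K(s)$, which is the assertion for $n\ge3$.

(vi) It remains to bound the diameters. Use the units $R_i$ and $\tau_i$, and a frame moving with a vortex of the pair $i$. Near that vortex, the field of all the others and its gradient are $O^*(1)$. Cutting off the stream function extends this field to the plane with bounds depending only on $\eps$. Since $T_{i+30}/\tau_i$ is independent of $i$, the localization theorem provides $\rho=\rho(\eps)$ such that $D\le\eps^{20}R_i\lesssim\eps^{20}|h_i|$ up to time $t_*=T_{i+30}$.

For $t>t_*$, let $z$ be the centre of the vortex and $U$ the field of all the others. Given a unit vector $e$, put $\kappa(s)=M(t,s)^{\rm T}e$. Then $|\kappa(s)|\lesssim|h_i(t)|/|h_i(s)|$, by (\ref{M}) and (v). On the vortex,
\[
(\partial_s+U\cdot\nabla)[\kappa\cdot(x-z)]=\kappa\cdot[U-\dot z-A(x-z)]\lesssim|\kappa|\left(\eta_i+\Gamma_i|h_i|^{-2}\right)D.
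\]
Let $\beta$ be $\kappa\cdot(x-z)$, minus $|\kappa(t_*)|D(t_*)$, minus the time integral of this bound. Applying (\ref{conf}) for every $e$ gives
\[
\frac{D(t)}{|h_i(t)|}\lesssim\eps^{20}+\int_{t_*}^t\left(\eta_i+\frac{\Gamma_i}{|h_i|^2}\right)\frac{D}{|h_i|}\,ds+\left(\int_{t_*}^t\frac{\Gamma_i}{|h_i|^2}\,ds\right)^{1/2}.
\]
By (\ref{old}), the last integral is at most $\sum_{n>30}\Lambda^n\eps^{2n-12}\le\eps^{40}$. Gronwall's inequality gives $D\lesssim\eps^{20}|h_i|$. This completes the proof of (\ref{list}).

Now fix $\eps$ and return to the original units. From here on, constants may depend on $\eps$ but not on $I$ or $L$. Each epoch multiplies $K$ by a factor of order $\eps^{-4}$, whereas $\tau_j$ grows only by $\eps^{-6}$. Therefore
\begin{equation}
\label{K}
K(T)^{-2}\le\eps^{7I},\qquad\int_0^TK^{-2}dt\le C\sum_{j\ge0}\eps^{-6j}\eps^{7j}\le C.
\end{equation}
These estimates extend to a disc. After the time $T_2$, the distance from $x^*$ to the nearest vortex is comparable to $|w_0|$, and hence to $K$. Step (v) for $i=0$ then gives $\int K\sum_l\Gamma_ld_l^{-3}dt\le C$. Before $T_2$ the same bounds are immediate. The sum controls $\nabla^2u$ within a distance $cK$ of $x^*$. By (\ref{M}) and Gronwall's inequality, a particle starting from $|x|\le r_*$ stays within $Cr_*K$ of $x^*$, provided that $r_*$ is a small enough constant. The propagator along its trajectory satisfies
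\begin{equation}
\label{Mx}
\norm{M_x(t,s)-M(t,s)}\le Cr_*K(t)/K(s).
\end{equation}

Reverse time by setting $\Omega(t)=-\omega(T-t)$, which is again an Euler solution. On the stretched disc, take the initial phase $\phi=q(T)\cdot(x-x^*(T))/K(T)^2$. For the initial amplitude, take a fixed nonzero smooth function $0\le a\le1$ of the particle label, supported in $|x|<r_*$. At the reversed time $T-s$,
\[
\nabla\phi=M_x(T,s)^{\rm T}q(T)/K(T)^2,\qquad|\nabla\phi|\le C/K(s).
\]
By (\ref{wave}) and (\ref{K}), the amplitude is damped by no more than a constant factor. At the final time, (\ref{Mx}) gives $e_0\cdot\nabla\phi\ge1/2$ if $r_*$ is small. For $N$ large enough, (\ref{wkb}) and (\ref{cost}) therefore yield a solution of (\ref{NS}) with
\begin{equation}
L^2\chi(T)\ge c,\qquad L^2\chi(0)\le C\eps^{7I},\qquad L^2\langle|\xi_0|^p\rangle\le C\sum_{i=0}^I\eps^{(6p-16)i}\quad(1\le p\le3),
\end{equation}
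and $L^2\langle|\xi_0|^3\rangle\ge c$.

Finally, choose $L^2=T^3/I$, which exceeds $R_{I+1}^2$ for large $I$. The field $T\xi(Lx,Tt)$ solves (\ref{NS}) on the unit square, with a viscosity $T/(LN)^2$ that tends to zero. The rescaling multiplies $\chi$ by $T^3$ and $\langle|\xi_0|^p\rangle$ by $T^p$. For the rescaled solution,
\[
\chi(1)\ge cI,\qquad cI\le\langle|\xi_0|^3\rangle\le CI,\qquad\chi(0)\le CI\eps^{7I},\qquad\langle|\xi_0|^p\rangle\le CI^2(T^{p-3}+\eps^{2I}).
\]
Letting $I\to\infty$ proves (\ref{sharp}). In these flows $\norm{\xi_0}_\infty\langle\xi_0^2\rangle$ exceeds $\langle|\xi_0|^3\rangle$ by a factor of at least $c\eps^{-4I}$. So (\ref{main}) gives the correct order of magnitude of $\chi(1)$, while (\ref{tran}) overestimates it by an unbounded factor.

In conclusion, the enstrophy dissipation of decaying 2D flow is controlled, after an initial transient, by the cubic Casimir of the initial vorticity. The bound is uniform in time, viscosity and domain size, and it is attained up to a constant after arbitrarily many turnover times. The constant in (\ref{main}) has not been optimized, so (\ref{tran}) may still be numerically smaller when $|\xi_0|$ is nearly uniform. The data in (\ref{sharp}) depend on the viscosity. They do not decide whether, for one fixed initial field, the maximum of $\chi$ over all time vanishes in the inviscid limit, as Ref. 3 proposes.

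~

\noindent $^1$G. K. Batchelor, ``Computation of the energy spectrum in homogeneous two-dimensional turbulence,'' Phys. Fluids {\bf 12}, II-233 (1969).

\noindent $^2$C. V. Tran, ``Enstrophy dissipation in freely evolving two-dimensional turbulence,'' arXiv:nlin/0506049 (2005).

\noindent $^3$C. V. Tran and D. G. Dritschel, ``Vanishing enstrophy dissipation in two-dimensional Navier--Stokes turbulence in the inviscid limit,'' J. Fluid Mech. {\bf 559}, 107 (2006).

\noindent $^4$D. G. Dritschel, C. V. Tran, and R. K. Scott, ``Revisiting Batchelor's theory of two-dimensional turbulence,'' J. Fluid Mech. {\bf 591}, 379 (2007).

\noindent $^5$G. L. Eyink, ``Dissipation in turbulent solutions of 2D Euler equations,'' Nonlinearity {\bf 14}, 787 (2001).

\noindent $^6$M. C. Lopes Filho, A. L. Mazzucato, and H. J. Nussenzveig Lopes, ``Weak solutions, renormalized solutions and enstrophy defects in 2D turbulence,'' Arch. Ration. Mech. Anal. {\bf 179}, 353 (2006).

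\noindent $^7$P. Constantin, T. D. Drivas, and T. M. Elgindi, ``Inviscid limit of vorticity distributions in the Yudovich class,'' Commun. Pure Appl. Math. {\bf 75}, 60 (2022).

\noindent $^8$G. Ciampa, G. Crippa, and S. Spirito, ``Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit,'' Arch. Ration. Mech. Anal. {\bf 240}, 295 (2021).

\noindent $^9$E. Bru\`e and Q.-H. Nguyen, ``Advection diffusion equations with Sobolev velocity field,'' Commun. Math. Phys. {\bf 383}, 465 (2021).

\noindent $^{10}$I.-J. Jeong and T. Yoneda, ``Enstrophy dissipation and vortex thinning for the incompressible 2D Navier--Stokes equations,'' Nonlinearity {\bf 34}, 1837 (2021).

\noindent $^{11}$P. Matharu, T. Yoneda, and B. Protas, ``On maximum enstrophy dissipation in 2D Navier--Stokes flows in the limit of vanishing viscosity,'' arXiv:2206.03607 (2022).

\noindent $^{12}$B. Protas, ``Extreme flows: where physics meets mathematically rigorous bounds,'' arXiv:2608.04859 (2026).

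\noindent $^{13}$D. Ayala, C. R. Doering, and T. M. Simon, ``Maximum palinstrophy amplification in the two-dimensional Navier--Stokes equations,'' J. Fluid Mech. {\bf 837}, 839 (2018).

\noindent $^{14}$G. L. Eyink, ``Exact results on stationary turbulence in 2D: consequences of vorticity conservation,'' Physica D {\bf 91}, 97 (1996).

\noindent $^{15}$T. Hmidi and S. Keraani, ``On the global well-posedness of the two-dimensional Boussinesq system with a zero diffusivity,'' Adv. Differential Equations {\bf 12}, 461 (2007).

\noindent $^{16}$A. Lifschitz and E. Hameiri, ``Local stability conditions in fluid dynamics,'' Phys. Fluids A {\bf 3}, 2644 (1991); S. Friedlander and M. M. Vishik, ``Instability criteria for the flow of an inviscid incompressible fluid,'' Phys. Rev. Lett. {\bf 66}, 2204 (1991).

\noindent $^{17}$C. Marchioro and M. Pulvirenti, ``Vortices and localization in Euler flows,'' Commun. Math. Phys. {\bf 154}, 49 (1993).

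\noindent $^{18}$P. Butt\`a and C. Marchioro, ``Long time evolution of concentrated Euler flows with planar symmetry,'' SIAM J. Math. Anal. {\bf 50}, 735 (2018); arXiv:1611.04914.

\noindent $^{19}$D. Iftimie, M. C. Lopes Filho, and H. J. Nussenzveig Lopes, ``Large time behavior for vortex evolution in the half-plane,'' Commun. Math. Phys. {\bf 237}, 441 (2003).

\noindent $^{20}$K. Choi and I.-J. Jeong, ``Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole,'' Nonlinear Anal. Real World Appl. {\bf 65}, 103470 (2022).

\noindent $^{21}$X. Chen and Z. Zhang, ``Double exponential growth for the Euler equation on the whole plane,'' arXiv:2611.11705; M. del Pino, M. Musso, and J. Wei, ``Sadovskii dipoles and arbitrarily fast vorticity gradient growth,'' arXiv:2612.46662.

\noindent $^{22}$J. Bourgain and D. Li, ``Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces,'' Invent. Math. {\bf 201}, 97 (2015).

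\noindent $^{23}$S. Zbarsky, ``From point vortices to vortex patches in self-similar expanding configurations,'' Commun. Math. Phys. {\bf 388}, 707 (2021).

\end{document}
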